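# Covariance Matrix Estimation with Missing Observations: Optimal Rates for Every Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well an $n\times n$ covariance matrix can be estimated in operator norm from $N$ samples when only $m$ coordinates of each are observed, and these may be chosen using earlier samples. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues and $s_k=\sum_{j>k}\lambda_j$. For every spectrum, the minimax squared error is of order $\min\{\lambda_1^2,(\lambda_1+s_k/m)(s_0+ns_k/m)/N\}$, where $k$ equals $m\min(1,N/n)$ up to polylogarithmic factors. Missing data is therefore paid for only by the tail of the spectrum. When the observation probabilities are fixed and non uniform, we prove a bound for every covariance matrix that depends on how well each variable can be predicted from the others, together with a matching local lower bound. The estimators need four moments, and run in polynomial time at the cost of one logarithmic factor.

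## I. Introduction

Principal component analysis, linear prediction and graphical model selection all start from an estimated covariance matrix. Often no sample is seen in full, because entries are lost or because every measurement has a cost.

With complete Gaussian observations, the squared operator norm error of the sample covariance is of order $\Vert\Sigma\Vert\operatorname{tr}(\Sigma)/N$ once $N$ exceeds the effective rank [4]. If each entry is observed with probability $p$, inverse probability weighting attains this rate multiplied by $1/p^2$, up to logarithms [3]. Pavez and Ortega [1] extended this bound to non uniform and data dependent observations. The factor $1/p^2$ is unavoidable in the worst case over matrices of a given effective rank [3], [7].

These bounds treat a missing entry as lost information. Yet a matrix of low effective rank often describes strongly correlated variables, whose missing entries can be predicted. Two questions follow. How does the cost of missing data depend on the covariance matrix? And what is the best accuracy available to an observer who may choose which entries to acquire? The second is the active covariance estimation problem of [2]. Our contributions are the following.

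- We find the minimax rate of active covariance estimation for every spectrum, up to polylogarithmic factors in the index at which the tail begins (Theorems 3 and 4, Corollary 2). The lower bound covers all estimators and all rules that choose coordinates from past samples.
- For fixed probabilities $p_i$, we show that missing data costs no more than additive noise of variance about $w_i/p_i$, where $w_i$ is a prediction error for the $i$-th variable (Theorem 1). For every $\Sigma$, this bound is minimax over a neighborhood of $\Sigma$ under mild conditions (Theorem 2).
- We show that inverse probability weighting can need about $n/m$ times more samples than necessary, however the probabilities are designed (Proposition 2). For geometrically decaying spectra and $N\ge n$, polylogarithmically many entries per sample suffice for the complete data rate.

Section II reviews earlier work. Section III describes the mechanisms and the estimator. Section IV states the bounds, and Section V gives examples. Sections VI and VII contain the proofs and the conclusion.

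## II. Related work

### A. Covariance estimation with missing data

The bounds of [3] were extended in [1], [7] and sharpened in [5]. Abdalla [6] obtained the rate $p^{-1}\Vert\Sigma\Vert\sqrt{r(\Sigma)/N}$ with no logarithmic factor, assuming only four moments. Sparse and bandable matrices are treated in [8]. None of these bounds improves when the variables can be predicted from one another.

Prediction is exploited in work on principal components and factor models with missing entries [9]–[11]. That work assumes a low rank signal separated from the noise. We assume no rank, eigengap or condition number.

### B. Active observations

The algorithm of [2] samples variables roughly in proportion to their estimated standard deviations, and then applies inverse probability weighting. It comes without a lower bound, and its experiments suggest that the effective rank does not capture the difficulty of the problem. Lower bounds are known for random projections [12], and for estimating one eigenvector from adaptive linear measurements [13]. Adaptive entry sampling for matrix approximation is studied in [14]. Table I compares rates.

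| Result | Observations | $N\times$ squared error, up to logarithms |
|---|---|---|
| [4] | complete | $\lambda_1s_0$ |
| [1], [3], [6] | uniform, $p=m/n$ | $(n/m)^2\lambda_1s_0$ |
| Corollary 1 | uniform, delocalized eigenvectors | $(\lambda_1+s_k/m)(s_0+ns_k/m)$ |
| Theorems 3 and 4 | active, any eigenvectors | $(\lambda_1+s_k/m)(s_0+ns_k/m)$, optimal |

*Table I. Comparison of rates. Here $k\approx m\min(1,N/n)$.*

### C. Origin of the techniques

Correcting an imputation by weighted residuals is the augmented weighting of Robins, Rotnitzky and Zhao [15]. Spending independent sets of entries on successive corrections resembles the golfing scheme [16]. Ridge leverage scores appear in [17], and repeated halving of a ridge parameter in [18]. Recursive preconditioning of a covariance estimate is used in [19]. Our robust averages come from [20]–[22], and [6] applied the method of [21] to missing data.

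## III. Covariance estimators

### A. Notation

We write $\Vert\cdot\Vert$ for the Euclidean and operator norms, $\Vert b\Vert_A^2=b^\top Ab$, and $r(A)=\operatorname{tr}(A)/\Vert A\Vert$. The symbol $\odot$ is the entrywise product, and $\preceq$ is the semidefinite order. The principal submatrix on a set $S$ is $A_S$. The letters $c,C$ and the relations $\lesssim,\gtrsim$ refer to universal constants.

### B. Missing observations

The data are $N$ independent copies of a zero mean vector $x\in\mathbb R^n$, $n\ge2$, with covariance $\Sigma$. For each copy we see a set $S\subset[n]$ and the entries $x_i$, $i\in S$. We consider two mechanisms, named as in [1].

- **Missing completely at random (MCAR).** Coordinate $i$ is observed with probability $p_i>0$, independently of everything else. We put $p_{\min}=\min_ip_i$.
- **Conditionally MCAR (CMCAR) with budget $m\le n$.** Each set $S$ has at most $m$ elements, and is chosen from earlier observations and independent randomness. A *scheme* is such a rule together with an estimator.

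### C. Unbiased reconstruction

A *probe* of intensity $\rho\in(0,\infty)^n$ is a vector $\pi$ of independent Poisson variables with means $\rho_i$. It reveals $x_i$ when $\pi_i\ge1$. Since $1-e^{-p_i}\le p_i$, one MCAR observation can simulate any finite family of independent probes whose intensities add up to at most $p$.

Given a guess $\hat x$ of $x$ and an independent probe, define

$$z=\hat x+(\pi/\rho)\odot(x-\hat x).\tag{1}$$

**Proposition 1.** *The vector (1) satisfies $\mathbb E[z\mid x]=x$ and*

$$\mathbb E[zz^\top]=\Sigma+\operatorname{diag}\big(\mathbb E(x_i-\hat x_i)^2/\rho_i\big).$$

*If $z,z'$ are two such vectors, independent given $x$, then $\mathbb E[zz'^\top]=\Sigma$.*

Indeed, $z-x=(\pi/\rho-1)\odot(x-\hat x)$, and the variables $\pi_i/\rho_i-1$ are independent and centered with variances $1/\rho_i$.

Inverse probability weighting corresponds to $\hat x=0$. A better guess gives a less noisy $z$, from which a still better guess can be predicted. For a diagonal $\Theta\succ0$, put

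$$R_i(b;\Theta)=\Vert e_i-b\Vert_\Sigma^2+\Vert b\Vert_\Theta^2,\qquad Q_i(\Theta)=\min_bR_i(b;\Theta).$$

Thus $Q_i(\Theta)$ is the error of the best linear prediction of $x_i$ from $x$ plus noise of covariance $\Theta$.

### D. The estimator

Fix a confidence level $\eta\in(0,1/2]$ and the kurtosis bound $\kappa$ of Assumption 1 below. With $C_0$ a large universal constant, set

$$T=\lceil3\log_2(nN)\rceil,\quad\ell=\log(16nT/\eta),\quad L_0=C_0\kappa T^2\ell,\quad L=384L_0 .$$

Hence $L\lesssim\kappa\log^3(nN/\eta)$. For a nonzero vector $v\ge0$, define the following quantities.

| | $\rho_i(v)$ | $q$ | $\Phi(v)$ |
|---|---|---|---|
| MCAR | $p_i$ | $p_{\min}$ | $\operatorname{diag}(v_i/p_i)+\dfrac{\Vert v\Vert_1}{Np_{\min}}I$ |
| CMCAR | $\dfrac m4\Big(\dfrac1n+\dfrac{v_i}{\Vert v\Vert_1}\Big)$ | $\dfrac m{4n}$ | $\dfrac{4\Vert v\Vert_1}{m}\Big(1+\dfrac nN\Big)I$ |

In both cases $\Phi$ is linear and monotone on nonnegative vectors, $q\le1$, $\rho_i(v)\ge q$, and

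$$\Phi(v)\succeq\operatorname{diag}\Big(\frac{v_i}{\rho_i(v)}\Big)+\frac{\Vert v\Vert_1}{Nq}I,\qquad I\preceq\Phi(\mathbf1)\preceq\frac{n+N}{\Vert v\Vert_1}\Phi(v).\tag{2}$$

At stage $t$ the estimator stores error bounds $v^{(t)}$, a prediction matrix $B_t$ with rows $b_i^\top$, and a preconditioner $A_t$. We write $\rho^{(t)}=\rho(v^{(t)})$ and $\Theta_t=L_0\Phi(v^{(t)})$.

A *chain* on a sample $x$ starts from $\hat x^{(0)}=0$. It forms $z^{(t)}$ from $\hat x^{(t)}$ by (1), with a new probe of intensity $\rho^{(t)}/(8T)$, and sets $\hat x^{(t+1)}=B_{t+1}z^{(t)}$.

The initialization and each numbered step below use a new batch of $N_0=\lfloor N/(8T)\rfloor$ samples. The robust averages (M1)–(M3) are stated in Section VI-A.

**Initialization.** Using a probe of intensity $q\mathbf1$, estimate each $\Sigma_{ii}$ by applying (M1) to $\pi_ix_i^2/q$. Let $\hat s$ be twice the sum of these estimates. Set $v^{(0)}=\hat s\mathbf1$, $B_0=0$ and $A_0=\Theta_0$.

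**Stage $t=0,\dots,T-1$.** We drop the index $t$. On each sample, run two independent chains to obtain copies $z,z'$ of $z^{(t)}$, and draw one more probe $\pi$ of intensity $\rho/4$.

1. *Pilot.* Apply (M2), with $V=36\kappa TN/L_0$, to the symmetric part of $A^{-1/2}zz'^\top A^{-1/2}$. Multiply the result on both sides by $A^{1/2}$ to get $\hat S$. Set $H=A_{t+1}=\hat S+\Theta$.
2. *Regression.* Let the columns of $U$ be an $H$-orthonormal basis of the span of the solutions of $Hu=\mu\Theta u$ with $\mu>2$. For each $i$, apply (M1) to $(4\pi_i/\rho_i)(x_i-b_i^\top z')U^\top z$ to get $\hat g_i$. Set $b_i^+=U(U^\top\hat Sb_i+\hat g_i)$.
3. *Validation.* For each $i$, estimate $R_i(b_i^+;\Theta)$ by applying (M1) to
$$(4\pi_i/\rho_i)(x_i-b_i^{+\top}z)(x_i-b_i^{+\top}z')+\Vert b_i^+\Vert_\Theta^2 .$$
If the estimate is at most $3v_i/8$, replace $b_i$ by $b_i^+$ and halve $v_i$. Otherwise keep both.

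**Final step.** At least $N/2$ samples remain. On each, run two independent chains up to $\hat x^{(T)}$, and apply (1) to each with a new probe of intensity $\rho^{(T)}/4$. This gives $z,z'$. The estimator $\widehat\Sigma_1$ averages the symmetric part of $zz'^\top$ by (M2), and $\widehat\Sigma_2$ averages $zz'^\top$ by (M3). Their data driven tuning is given in Section VI-D.

The intensities used on one sample add up to at most $p$ in the MCAR case. In the CMCAR case their total over all coordinates is at most $m/2$. The procedure stops and returns zero if $\hat s\le0$, if $H$ is not positive definite, or if a sample would exceed the budget.

Computing $\widehat\Sigma_1$ takes polynomially many arithmetic operations and eigendecompositions. We do not know an efficient way to compute $\widehat\Sigma_2$.

## IV. Error bounds

### A. Preliminaries and assumptions

**Assumption 1.** For all $u\in\mathbb R^n$, $\mathbb E(u^\top x)^4\le\kappa(u^\top\Sigma u)^2$.

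Gaussian vectors satisfy this with $\kappa=3$. We take $\Sigma\ne0$, since otherwise the procedure returns the exact answer.

**Definition 1.** A nonzero vector $w\ge0$ is **admissible** if $Q_i(L\Phi(w))\le w_i$ for all $i$.

In words, prediction errors $w$ produce a reconstruction from which the errors $w$ can be attained again. The vector of variances is always admissible, because $Q_i\le\Sigma_{ii}$. Iterating $w_i\leftarrow Q_i(L\Phi(w))$ from there gives a decreasing sequence of admissible vectors.

### B. MCAR case

**Theorem 1.** *Suppose that Assumption 1 holds and $Np_{\min}\ge L$. Each of the following bounds holds with probability at least $1-\eta$, simultaneously for all admissible $w$, with $\Lambda=\operatorname{diag}(w_i/p_i)$:*

$$\Vert\widehat\Sigma_1-\Sigma\Vert\le C\Vert\Sigma+\Lambda\Vert\sqrt{\frac{\kappa\,\ell\,r(\Sigma+\Lambda)}N},$$

$$\Vert\widehat\Sigma_2-\Sigma\Vert\le C\Vert\Sigma+\Lambda\Vert\sqrt{\frac{\kappa\,(r(\Sigma+\Lambda)+\log(1/\eta))}N}.$$

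*Comparison with complete observations.* The second bound is the rate for complete samples with added noise of covariance $\Lambda$. The estimator does not need to know $w$.

*Comparison with [1] and [6].* For uniform $p$, the crude choice $w_i=\Sigma_{ii}$ already gives the rate of [6], provided $Np\ge L$. The gain comes from admissible vectors far below the variances, as in the next statement.

**Corollary 1.** *Let $p_i=p$. Suppose that an orthogonal projector $P$ and a number $\bar v>0$ satisfy, for all $i$,*

$$P_{ii}\le\frac p{2L(1+n/N)},\qquad\big((I-P)\Sigma(I-P)\big)_{ii}\le\bar v .$$

*Then Theorem 1 holds with $\Lambda=(2\bar v/p)I$.*

*Proof.* For $w=2\bar v\mathbf1$ we have $L\Phi(w)=\tau I$ with $\tau=2L\bar v(1+n/N)/p$. Hence $R_i(Pe_i;\tau I)\le\bar v+\tau P_{ii}\le2\bar v$. ∎

For example, suppose the squared entries of the eigenvectors are at most $\mu/n$. For a uniformly random eigenbasis this holds with $\mu\lesssim\log n$, with high probability. For any $k\le p\min(n,N)/(4\mu L)$, we may take $P$ to project on the first $k$ eigenvectors, and $\bar v=\mu s_k/n$.

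**Theorem 2.** *Let $w$ be admissible for $\Sigma$, with positive entries. Put $\Lambda=\operatorname{diag}(w_i/p_i)$ and $\mathcal N=\{\Sigma':0\preceq\Sigma'\preceq\Sigma+\operatorname{diag}(w)\}$.*

1. *If $Np_{\min}\ge L$, the bounds of Theorem 1, with the same right hand sides up to a constant, hold for data with any covariance in $\mathcal N$ that satisfy Assumption 1.*
2. *If $Np_{\min}\ge\sum_i1/p_i$, then for every estimator there is $\Sigma'\in\mathcal N$ such that, for Gaussian data and with probability at least $1/8$,*

$$\Vert\widehat\Sigma-\Sigma'\Vert^2\ge\frac cN\Vert\Sigma+\Lambda\Vert\big(\operatorname{tr}(\Sigma+\Lambda)-\Vert\Lambda\Vert\big).$$

At a fixed confidence level the two parts agree up to constants, unless one entry of $\Lambda$ carries most of $\operatorname{tr}(\Sigma+\Lambda)$.

*Unknown probabilities.* Let $N_i$ count the observations of coordinate $i$, and put $\tilde p_i=N_i/(2N)$. Keep a uniformly random subset of these observations, of size drawn from $\mathrm{Bin}(N,\tilde p_i)$. Outside an event of probability $Cne^{-cNp_{\min}}$, we have $\tilde p_i\ge p_i/4$, and the result coincides with an MCAR pattern with the known probabilities $\tilde p_i$. So Theorem 1 extends to unknown $p_i$, with $4L$ in place of $L$ and confidence $1-2\eta$.

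### C. CMCAR case

For a spectrum $\lambda_1\ge\dots\ge\lambda_n\ge0$, put $s_k=\sum_{j>k}\lambda_j$, so that $s_0$ is the trace and $s_k=0$ for $k\ge n$. Define

$$\varepsilon_k^2=\frac1N\Big(\lambda_1+\frac{s_k}m\Big)\Big(s_0+\frac nms_k\Big),\qquad k_*=m\min\Big(1,\frac Nn\Big).$$

The number $k_*$ is the smaller of the number of observations per sample and the average number per variable.

**Theorem 3.** *Suppose that Assumption 1 holds and $k_*\ge L$. Let $\lambda$ be the spectrum of $\Sigma$, and $k^-=\lfloor k_*/(16L)\rfloor$. For the CMCAR scheme of Section III-D, each of the bounds*

$$\Vert\widehat\Sigma_1-\Sigma\Vert\le C\varepsilon_{k^-}\sqrt{\kappa\ell},\qquad\Vert\widehat\Sigma_2-\Sigma\Vert\le C\varepsilon_{k^-}\sqrt{\kappa\log(1/\eta)}$$

*holds with probability at least $1-\eta$.*

The scheme does not know the spectrum, and nothing is assumed about the eigenvectors.

For the converse, let $\mathcal C(\lambda)$ be the set of covariance matrices whose $j$-th eigenvalue is at most $\lambda_j$ for every $j$.

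**Theorem 4.** *Let $k_*\ge1$ and $k^+=\lceil Ck_*\log(en/m)\rceil$. For every spectrum $\lambda$ and every scheme with budget $m$, there is $\Sigma\in\mathcal C(\lambda)$ such that, for Gaussian data and with probability at least $1/8$,*

$$\Vert\widehat\Sigma-\Sigma\Vert\ge c\min(\lambda_1,\varepsilon_{k^+}).$$

Let $\mathcal R(\lambda,m,N)$ be the infimum of the errors that some scheme guarantees with probability $9/10$ for all Gaussian data with covariance in $\mathcal C(\lambda)$. The zero matrix has error at most $\lambda_1$, so the two theorems give our main conclusion.

**Corollary 2.** *Take $\kappa=3$ and $\eta=1/10$, and let $k_*\ge L$. For every spectrum,*

$$c\min(\lambda_1,\varepsilon_{k^+})\le\mathcal R(\lambda,m,N)\le C\min(\lambda_1,\varepsilon_{k^-}).$$

*Comparison with complete observations.* If $s_{k^-}\le(m/n)s_0$, then $\varepsilon_{k^-}^2\le4\lambda_1s_0/N$, which is the complete data rate. Conversely, $\varepsilon_{k^+}^2\ge\lambda_1(n/m)s_{k^+}/N$. So, up to the gap between $k^-$ and $k^+$, missing data is free exactly when the tail carries at most a fraction of order $m/n$ of the variance.

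*Comparison with [1] and [2].* The estimator with known probabilities in these papers averages the matrices $yy^\top\odot\Gamma$. Here $y$ is the sample with missing entries set to zero, and $1/\Gamma_{ij}$ is the probability that $i$ and $j$ are both observed.

**Proposition 2.** *Let the data be Gaussian, and let $\Sigma$ have constant diagonal. Suppose coordinates are observed independently, with positive probabilities that may depend on the past and add up to at most $m$. Then this estimator satisfies*

$$\mathbb E\Vert\widehat\Sigma-\Sigma\Vert^2\ge\Big(\frac nm-1\Big)\frac{\lambda_1s_0}N .$$

*Proof.* Let $u$ be a top unit eigenvector, and let $\delta_i$ indicate that $i$ is observed. Given the past, $x$ and $\delta_i$, the $i$-th entry of $(yy^\top\odot\Gamma)u$ has mean $(\delta_i/p_i)x_iu^\top x$. Its variance given the past is therefore at least

$$(1/p_i-1)\,\mathbb E[x_i^2(u^\top x)^2]\ge(1/p_i-1)\lambda_1s_0/n .$$

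Sum over $i$, using $\sum_i1/p_i\ge n^2/m$. The errors of successive samples are martingale differences, so their variances add. ∎

## V. Examples

Every spectrum is realized by a matrix with constant diagonal, so Proposition 2 is relevant to each example.

*Geometric decay.* Let $\lambda_j=\gamma^j$ with $\gamma<1$ fixed, as in the experiments of [1], and let $N\ge n$. A budget of order $L\log n$ gives the complete data rate. The bound of [1] is larger by a factor of at least $n/m$.

*Polynomial decay.* Let $\lambda_j=j^{-\alpha}$ with $\alpha>1$, and let $N\ge n$. Up to logarithms, $\mathcal R^2$ is of order $(1+nm^{-\alpha})/N$. About $n^{1/\alpha}$ coordinates per sample are necessary and sufficient for the complete data rate.

*Spiked spectra.* Suppose that $\lambda_j=\sigma^2$ for all $j>k^-$, and that $k^+\le n/2$. The two sides of Corollary 2 then agree up to constants, and

$$\mathcal R^2\asymp\min\Big\{\lambda_1^2,\ \frac1N\Big(\lambda_1+\frac{n\sigma^2}m\Big)\Big(s_0+\frac{n^2\sigma^2}m\Big)\Big\}.$$

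## VI. Proofs

### A. Bounding tools

*Prediction errors.* Let $b_i^*=(\Sigma+\Theta)^{-1}\Sigma e_i$. Completing the square gives

$$R_i(b;\Theta)=Q_i(\Theta)+\Vert b-b_i^*\Vert^2_{\Sigma+\Theta},\qquad\sum_i\frac{Q_i(\Theta)}{\Theta_{ii}}=\operatorname{tr}\big(\Sigma(\Sigma+\Theta)^{-1}\big).\tag{3}$$

Directly from the definition,

$$\Theta'\preceq a\Theta,\ a\ge1\quad\Longrightarrow\quad Q_i(\Theta')\le aQ_i(\Theta).\tag{4}$$

*Fourth moments.* Let $Z,Z'$ be random matrices, with $Z,Z',x$ independent. Average over $Z$ and $Z'$, diagonalize the two resulting quadratic forms in $x$, and apply Cauchy–Schwarz and Assumption 1. This gives

$$\mathbb E\big[\Vert Zx\Vert^2\Vert Z'x\Vert^2\big]\le\kappa\,\mathbb E\Vert Zx\Vert^2\,\mathbb E\Vert Z'x\Vert^2.\tag{5}$$

Given the earlier batches, two independent chains have the form $z=Zx$ and $z'=Z'x$. If $Y$ is the symmetric part of $zz'^\top$, then $2Y^2\preceq\Vert z'\Vert^2zz^\top+\Vert z\Vert^2z'z'^\top$. So (5) yields

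$$\Vert\mathbb EY^2\Vert\le\kappa\,\Vert\mathbb Ezz^\top\Vert\operatorname{tr}(\mathbb Ezz^\top).\tag{6}$$

The same holds after multiplying $z$ and $z'$ by a fixed matrix.

*Robust averages.* The following estimators of a mean use $M$ independent copies.

- **(M1)** [22]. For a random vector $\xi$ and $M\ge C\ell$, the median of means has error at most $C(\ell\,\mathbb E\Vert\xi-\mathbb E\xi\Vert^2/M)^{1/2}$, with probability at least $1-e^{-\ell}$. It takes polynomial time.
- **(M2)** [20, Theorem 3.1]. For a symmetric $n\times n$ matrix $Y$ with $\Vert\mathbb EY^2\Vert\le V$, an average of spectrally truncated copies, tuned with $V$ and $\ell$, has error at most $\sqrt{2V\ell/M}$, with probability at least $1-2ne^{-\ell}$.
- **(M3)** [21, Proposition 4.2]. Suppose $\mathbb E\Vert Y\Vert_F^2\le V$. Suppose also that, for all unit $u,u'$, both $\mathbb E\Vert Yu\Vert^2$ and $\mathbb E\Vert Y^\top u\Vert^2$ are at most $V/\beta$, and $\mathbb E(u^\top Yu')^2\le V/\beta^2$. An estimator tuned with $V,\beta,\delta$ has operator norm error at most $\beta^{-1}\sqrt{32V(\beta+\log(1/\delta))/M}$, with probability at least $1-\delta$.

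*Testing.* Adding the Kullback–Leibler divergences in the two directions shows that

$$\mathrm{KL}\big(N(0,\Sigma_1)\,\Vert\,N(0,\Sigma_2)\big)\le\tfrac12\big\Vert\Sigma_1^{-1/2}(\Sigma_1-\Sigma_2)\Sigma_2^{-1/2}\big\Vert_F^2 .\tag{7}$$

We use the following form of Assouad's lemma. The vector $\sigma^i$ is $\sigma$ with its $i$-th sign flipped.

**Lemma 1.** *Let $\sigma$ be a uniform sign vector, and let the data have law $P_\sigma$. Suppose that matrices $M_\sigma$ satisfy $\Vert M_\sigma-M_{\sigma'}\Vert^2\ge\sum_{i:\sigma_i\ne\sigma_i'}\omega_i$. Suppose also that the $\omega$-weighted average over $i$ of $\mathbb E_\sigma\mathrm{TV}(P_\sigma,P_{\sigma^i})$ is at most $1/2$. Then every estimator satisfies $\Vert\hat M-M_\sigma\Vert\ge\frac16(\sum_i\omega_i)^{1/2}$ with probability at least $1/7$.*

*Proof.* Let $M_{\hat\sigma}$ be nearest to $\hat M$, and let $W\in[0,1]$ be the weighted fraction of wrong signs in $\hat\sigma$. Sign $i$ is wrong with probability at least $(1-\mathbb E_\sigma\mathrm{TV}(P_\sigma,P_{\sigma^i}))/2$. Hence $\mathbb EW\ge1/4$, and $\mathbb P(W\ge1/8)\ge1/7$. Finally, $\Vert\hat M-M_\sigma\Vert^2\ge W\sum_i\omega_i/4$. ∎

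By Pinsker's inequality, it is enough that the corresponding average of KL divergences be at most $1/2$.

### B. Analysis of one stage

In Sections VI-B to VI-D we ignore the budget and assume $Nq\ge L_0$, so that $N_0\ge N/(16T)$. Expectations refer to a new sample and its probes, with earlier batches fixed.

**Lemma 2.** *Outside an event of probability $5nTe^{-\ell}$, we have $\operatorname{tr}\Sigma\le\hat s\le3\operatorname{tr}\Sigma$, and for all $t\le T$ and all $i$:*

- *(a) $\frac12(\Sigma+\Theta_t)\preceq A_t\preceq4(\Sigma+\Theta_t)$.*
- *(b) $R_i(b_i^{(t)};\Theta_t)\le v_i^{(t)}$ and $\mathbb E(x_i-\hat x_i^{(t)})^2\le v_i^{(t)}$.*
- *(c) If $t<T$ and $Q_i(\Theta_t)\le v_i^{(t)}/24$, then $v_i^{(t+1)}=v_i^{(t)}/2$.*

*Proof.* The variable $\pi_ix_i^2/q$ has second moment at most $2\kappa\Sigma_{ii}^2/q$. So (M1) estimates $\Sigma_{ii}$ within $\Sigma_{ii}/2$, which gives the bounds on $\hat s$. By (2), $\Theta_0\succeq\hat sI\succeq\Sigma$. Hence (a) and (b) hold at $t=0$.

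Assume (a) and (b) at stage $t$, and drop the index. By Proposition 1, (b) and (2),

$$\mathbb Ezz^\top=\Sigma+D,\qquad D\preceq8T\operatorname{diag}(v_i/\rho_i)\preceq\Theta.\tag{8}$$

Since $z-x$ is uncorrelated with $x$, every $b$ satisfies

$$\mathbb E(x_i-b^\top z)^2=R_i(b;D)\le R_i(b;\Theta).\tag{9}$$

By (b), $Q_i(\Theta)\le v_i$. By (2), $\Theta\succeq L_0\Vert v\Vert_1I/(Nq)$. Using (3) and $\rho_i\ge q$, we get

$$d:=\operatorname{tr}\big(\Sigma(\Sigma+\Theta)^{-1}\big)\le\frac{Nq}{L_0},\qquad\operatorname{tr}(\Theta^{-1}D)\le\frac{8TN}{L_0}.\tag{10}$$

*Pilot.* By (a), (8) and (10), the matrix $A^{-1/2}(\Sigma+D)A^{-1/2}$ has norm at most $2$ and trace at most $18TN/L_0$. By (6), the value of $V$ in step 1 is valid. The error in (M2) is at most $(1152\kappa T^2\ell/L_0)^{1/2}$, which is at most $1/80$ for large $C_0$. With $\epsilon=1/20$, (a) then gives

$$(1-\epsilon)(\Sigma+\Theta)\preceq H\preceq(1+\epsilon)(\Sigma+\Theta).\tag{11}$$

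Since $\Theta/2\preceq\Theta_{t+1}\preceq\Theta$, this proves (a) at stage $t+1$.

*Regression.* Let $\mathcal V$ be the column space of $U$, and let $P=UU^\top H$ be the $H$-orthogonal projector onto it.

By (11), $u^\top\Sigma u\ge u^\top\Theta u/2$ on $\mathcal V$. So at least $\dim\mathcal V$ eigenvalues of $\Theta^{-1/2}\Sigma\Theta^{-1/2}$ are at least $1/2$, and each contributes at least $1/3$ to $d$. Hence $\dim\mathcal V\le3Nq/L_0$.

The ranges of $P$ and $I-P$ are also $\Theta$-orthogonal, and $\Vert u\Vert_H^2\le2\Vert u\Vert_\Theta^2$ on the range of $I-P$. Therefore

$$\Vert(I-P)b_i^*\Vert_H^2\le2\Vert b_i^*\Vert_\Theta^2\le2Q_i(\Theta).\tag{12}$$

The vector averaged in step 2 has mean $g_i=U^\top\Sigma(e_i-b_i)$. We have $\mathbb E(4\pi_i/\rho_i)^2\le5/q$, and (8) and (11) give $\mathbb E\Vert U^\top z\Vert^2\le2\dim\mathcal V$. By (5), (9) and (b), the second moment of this vector is at most

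$$\frac5q\cdot\kappa\cdot2\dim\mathcal V\cdot v_i\le\frac{30\kappa Nv_i}{L_0}.$$

So (M1) gives $\Vert\hat g_i-g_i\Vert\le\epsilon\sqrt{v_i}$ for large $C_0$.

Put $\tilde b_i=b_i+H^{-1}(\Sigma+\Theta)(b_i^*-b_i)$. Since $\hat S=H-\Theta$, we have

$$b_i^+=P\tilde b_i+U(\hat g_i-g_i).$$

By (11), (3) and (b),

$$\Vert\tilde b_i-b_i^*\Vert_H\le\frac\epsilon{1-\epsilon}\Vert b_i-b_i^*\Vert_H\le2\epsilon\sqrt{v_i}.$$

Together with (12), this gives $\Vert b_i^+-b_i^*\Vert_H\le3\epsilon\sqrt{v_i}+\sqrt{2Q_i(\Theta)}$. Applying (3) and (11) once more,

$$R_i(b_i^+;\Theta)\le Q_i(\Theta)+\frac{18\epsilon^2v_i+4Q_i(\Theta)}{1-\epsilon}\le6Q_i(\Theta)+\frac{v_i}{20}.\tag{13}$$

*Validation.* Write $R=R_i(b_i^+;\Theta)$. The variable in step 3 has mean $R$. By (5) and (9), its variance is at most $5\kappa R^2/q$. So (M1) estimates $R$ within $R/4$.

An accepted row thus has $R\le v_i/2$. Whether or not it is accepted, the new row satisfies $R_i(b_i^{(t+1)};\Theta_t)\le v_i^{(t+1)}$. By (9) and $\Theta_{t+1}\preceq\Theta_t$, this proves (b) at stage $t+1$.

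If $Q_i(\Theta)\le v_i/24$, then (13) gives $R\le3v_i/10$. The estimate is then at most $3v_i/8$, which proves (c).

The initialization fails with probability at most $ne^{-\ell}$, and each stage with probability at most $4ne^{-\ell}$. ∎

### C. Convergence of the stages

**Lemma 3.** *On the event of Lemma 2, every nonzero $w\ge0$ with $Q_i(L\Phi(w))\le4w_i$ for all $i$ satisfies*

$$v_i^{(T)}\le384\Big(w_i+\frac{\operatorname{tr}\Sigma}{nN}\Big)\quad\text{for all }i.$$

*Proof.* Put $a=2^{-T}\operatorname{tr}\Sigma$ and $w^\circ=\max\{1,(n+N)a/\Vert w\Vert_1\}\,w$. By (4), $w^\circ$ also satisfies the hypothesis.

Let $\bar w=384(w^\circ+a\mathbf1)$. By (2), $\Phi(a\mathbf1)\preceq\Phi(w^\circ)$, so $L_0\Phi(\bar w)\preceq2L\Phi(w^\circ)$. By (4),

$$Q_i(L_0\Phi(\bar w))\le8w_i^\circ\le\bar w_i/48 .$$

We claim that $v^{(t)}\le2^{T-t}\bar w$. This holds at $t=0$, because $\hat s\le3\cdot2^Ta$. Suppose it holds at some $t<T$, and consider a coordinate with $v_i^{(t)}>2^{T-t-1}\bar w_i$. By (4),

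$$Q_i(\Theta_t)\le2^{T-t}\bar w_i/48<v_i^{(t)}/24,$$

so this coordinate is halved. No coordinate increases, and the claim follows.

Finally, $w_i^\circ+a\le w_i+(n+N+1)a\le w_i+\operatorname{tr}\Sigma/(nN)$. ∎

### D. The final step

Put $\bar\Sigma=\Sigma+4\operatorname{diag}(v_i^{(T)}/\rho_i^{(T)})$.

**Lemma 4.** *On the event of Lemma 2, each bound of Theorem 1, with $\bar\Sigma$ in place of $\Sigma+\Lambda$, holds with conditional probability at least $1-\eta/4$.*

*Proof.* By Proposition 1 and Lemma 2(b), $\mathbb Ezz'^\top=\Sigma$ and $\mathbb Ezz^\top\preceq\bar\Sigma$. The known number $\bar s=\hat s+4\sum_iv_i^{(T)}/\rho_i^{(T)}$ lies between $\operatorname{tr}\bar\Sigma$ and $3\operatorname{tr}\bar\Sigma$. We adapt to $\Vert\bar\Sigma\Vert$ by Lepski's method, as in [20].

For $\beta=2^j$, $0\le j\le\lceil\log_2(3n)\rceil$, compute an estimate $S_\beta$ as follows.

- For $\widehat\Sigma_1$, use (M2) with $V=\kappa\bar s^2/\beta$.
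- For $\widehat\Sigma_2$, use (M3) with $V=\kappa\bar s^2$ and $\delta=\eta/(8\beta)$.

Let $E_\beta$ be the corresponding error bound, which decreases in $\beta$. The output is $S_\beta$ for the largest $\beta$ such that $\Vert S_\beta-S_{\beta'}\Vert\le2E_{\beta'}$ for all $\beta'\le\beta$.

Let $\beta_*$ be the largest grid point with $\bar s/\beta_*\ge\Vert\bar\Sigma\Vert$. By (5) and (6), the hypotheses of (M2) and (M3) hold for all $\beta\le\beta_*$. With probability at least $1-\eta/4$, all these estimates are within $E_\beta$ of $\Sigma$. The selected point is then at least $\beta_*$, and the error is at most $3E_{\beta_*}$.

The inequalities $\bar s/\beta_*\le2\Vert\bar\Sigma\Vert$, $\beta_*\le3r(\bar\Sigma)$ and $M\ge N/2$ finish the proof. ∎

### E. Proof of Theorems 1 and 3

Lemmas 2 and 4 together fail with probability less than $3\eta/4$. The bounds in Lemma 4 increase with $\Vert\bar\Sigma\Vert$ and $\operatorname{tr}\bar\Sigma$, so it remains to bound these two numbers.

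*MCAR case.* Lemma 3 and $Np_{\min}\ge1$ give

$$\bar\Sigma\preceq C\big(\Sigma+\Lambda+(\operatorname{tr}\Sigma/n)I\big).$$

The last summand has norm at most $\Vert\Sigma\Vert$ and trace $\operatorname{tr}\Sigma$. This proves Theorem 1.

*CMCAR case.* Here $Nq\ge k_*/4\ge L_0$. The number of coordinates requested from one sample is dominated by a Poisson variable of mean $m/2$. The budget is therefore exceeded with probability at most $Ne^{-m/6}\le\eta/4$.

Write $k=k^-$. If $k\ge1$, take any $\tau>s_k/k$ and put $w_i=Q_i(\tau I)$. By (3),

$$\Vert w\Vert_1=\sum_j\frac{\tau\lambda_j}{\tau+\lambda_j}\le k\tau+s_k\le2k\tau .$$

Since $m/(1+n/N)\ge k_*/2\ge8Lk$, we get $L\Phi(w)\preceq\tau I$. So $w$ is admissible. Apply Lemma 3 and let $\tau$ decrease to $s_k/k$, to obtain

$$\Vert v^{(T)}\Vert_1\lesssim s_k+s_0/N .$$

For $k=0$, the same bound follows from $w_i=\Sigma_{ii}$.

Now $v_i/\rho_i(v)\le4\Vert v\Vert_1/m$ and $Nm\ge n$. Hence

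$$\Vert\bar\Sigma\Vert\lesssim\lambda_1+s_k/m,\qquad\operatorname{tr}\bar\Sigma\lesssim s_0+ns_k/m .$$

This proves Theorem 3. ∎

### F. Proof of Theorem 2

Put $D=\operatorname{diag}(w)$ and $M=\Sigma+D$.

*Upper bound.* Let $\Theta=L\Phi(w)\succeq LD$, and let $b_i^*$ be optimal for $\Sigma$. Under any $\Sigma'\preceq M$, the prediction error of $b_i^*$ is at most

$$w_i+\Vert e_i-b_i^*\Vert_D^2\le3w_i+2\Vert b_i^*\Vert_\Theta^2/L\le4w_i .$$

So Lemma 3 applies to $\Sigma'$ with the same $w$. Since $\Sigma'+\Lambda\preceq2(\Sigma+\Lambda)$, part 1 follows as in Section VI-E.

*Lower bound.* Choose $j$ with $\Lambda_{jj}=\Vert\Lambda\Vert$. Consider two kinds of weighted vectors:

- the vectors $a=\sqrt{\lambda_l}\,u_l$, where $u_l$ are the unit eigenvectors of $\Sigma$, with weight $\alpha=1$;
- the vectors $a=\sqrt{w_i}\,e_i$, with weight $\alpha=p_i$.

Each satisfies $aa^\top\preceq M$. Hence $|a|_S^2:=a_S^\top M_S^{-1}a_S\le1$, and for the second kind $|a|_S=0$ unless $i\in S$.

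Let $y$ be $\sqrt{\lambda_1}u_1$ or $\sqrt{w_j}e_j$, with weight $\alpha_0$. Let $(a_l,\alpha_l)$ run over all vectors of the first kind, or over all vectors of the second kind except the $j$-th. Define

$$f_l=\frac{a_l}{\sqrt{4N\alpha_0\alpha_l}},\qquad h_\sigma=\sum_l\sigma_lf_l,\qquad\Sigma_\sigma=\frac M2+\frac{yh_\sigma^\top+h_\sigma y^\top}8 .$$

The assumption on $N$ gives $\sum_l(4N\alpha_0\alpha_l)^{-1}\le1$, so $h_\sigma h_\sigma^\top\preceq M$. Therefore $M/4\preceq\Sigma_\sigma\preceq3M/4$, and $\Sigma_\sigma\in\mathcal N$.

By (7), flipping $\sigma_l$ costs a divergence of at most $2N\,\mathbb E[|y|_S^2|f_l|_S^2]\le1/2$. The $f_l$ are orthogonal, and $\Vert yh^\top+hy^\top\Vert\ge\Vert y\Vert\Vert h\Vert$. So Lemma 1 applies with $\omega_l=\Vert y\Vert^2\Vert f_l\Vert^2/16$, and

$$\sum_l\omega_l=\frac1{64N}\cdot\frac{\Vert y\Vert^2}{\alpha_0}\cdot\sum_l\frac{\Vert a_l\Vert^2}{\alpha_l}.$$

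The second factor is $\Vert\Sigma\Vert$ or $\Vert\Lambda\Vert$. The third is $\operatorname{tr}\Sigma$ or $\operatorname{tr}\Lambda-\Vert\Lambda\Vert$. The best of the four choices proves part 2. ∎

### G. Proof of Theorem 4

Write $k=k^+$. Since $s_0\le n\lambda_1$,

$$\varepsilon_k^2\le\frac{\lambda_1s_0}N+2\Big(\lambda_1+\frac{s_k}m\Big)\frac{ns_k}{Nm}.\tag{14}$$

It suffices to prove a lower bound on the squared error for each term separately, capped at $\lambda_1^2$.

**1) The first term.** We give the estimator the complete data. Let

$$\Sigma_\sigma=\tfrac14(I+h_\sigma e_1^\top)\operatorname{diag}(\lambda)(I+h_\sigma e_1^\top)^\top,\qquad h_\sigma=\sum_{j\ge2}\sigma_j\beta_je_j,$$

with $\beta_j^2=\lambda_j/(4\max(N\lambda_1,s_0))$. Since $\Vert h_\sigma\Vert\le1$, we have $\Sigma_\sigma\in\mathcal C(\lambda)$.

Given $x_1$, the other coordinates are independent, with $x_j\sim N(\sigma_j\beta_jx_1,\lambda_j/4)$. For $\lambda_j>0$, flipping $\sigma_j$ thus costs $2N\beta_j^2\lambda_1/\lambda_j\le1/2$. The first column of $\Sigma_\sigma$ is $\lambda_1(e_1+h_\sigma)/4$. So Lemma 1 applies with $\omega_j=\lambda_1^2\beta_j^2/4$, and gives squared error of order at least $\lambda_1^2s_1/\max(N\lambda_1,s_0)$.

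The two matrices $\lambda_1e_1e_1^\top$ and $(1-1/(2\sqrt N))\lambda_1e_1e_1^\top$ give $\lambda_1^2/N$ in the same way. The larger of the two bounds is of order at least $\min(\lambda_1^2,\lambda_1s_0/N)$.

**2) A family for the second term.** We may assume $s_k>0$, so $n>k$. Let $D$ be diagonal with entries $D_j=\min(\lambda_{j+1},\lambda_{k+1})$, where $\lambda_{n+1}=0$. Then

$$\operatorname{tr}D\ge s_k,\qquad\operatorname{tr}D\ge k\Vert D\Vert .$$

Let $G$ be an $n\times n$ standard Gaussian matrix. Put $\nu=\operatorname{tr}D/18$ and $\theta=\lambda_1/5$. For $0<\beta\le1/2$, define

$$\Psi=\frac{GDG^\top}{18n},\qquad a_\sigma=\sqrt{\frac\theta n}\,(\mathbf1+\beta\sigma),\qquad\Sigma_\sigma=a_\sigma a_\sigma^\top+\Psi .$$

The event $\Vert G\Vert\le3\sqrt n$ has probability at least $1-e^{-n/2}$. On it, the $j$-th eigenvalue of $\Psi$ is at most $D_j/2$. Since $\Vert a_\sigma\Vert^2\le\lambda_1/2$, Weyl's inequalities give $\Sigma_\sigma\in\mathcal C(\lambda)$.

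For any vectors, $\Vert aa^\top-a'a'^\top\Vert\ge\frac12\Vert a+a'\Vert\Vert a-a'\Vert$. So the matrices $a_\sigma a_\sigma^\top$ satisfy the separation hypothesis of Lemma 1 with $\omega_i=\theta^2\beta^2/n$.

**3) The case $N>n$.** Now $k\ge Cm\log(en/m)$. For a fixed unit vector $u$, Bernstein's inequality gives

$$\mathbb P\big(|u^\top GDG^\top u-\operatorname{tr}D|>\operatorname{tr}D/4\big)\le2e^{-ck}.$$

Take a union bound over $1/4$-nets of the unit spheres of all $m$-dimensional coordinate subspaces, which have at most $(9en/m)^m$ points in total [23]. For large $C$, we can therefore fix $G$ with $\Vert G\Vert\le3\sqrt n$ and

$$\Psi_S\succeq\frac\nu{2n}I\qquad\text{for all }|S|\le m .$$

Let $a=a_\sigma$, $a'=a_{\sigma^i}$ and $h=a-a'$. Then $\Sigma_\sigma-\Sigma_{\sigma^i}=ah^\top+ha'^\top$. For an observed set $S$,

$$a_S^\top(\Psi_S+a_Sa_S^\top)^{-1}a_S\le\min\Big(1,\frac{9\theta m}{2\nu}\Big),\qquad h_S^\top\Psi_S^{-1}h_S\le\frac{8\beta^2\theta}\nu\mathbf1\{i\in S\}.$$

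The first bound also holds for $a'$. By (7), one observation contributes a divergence of at most twice the product of these two bounds.

The choice of $S$ contributes no divergence in the chain rule, and $\sum_i\mathbf1\{i\in S\}\le m$. So the average over $i$ of the total divergence is at most

$$\frac{16Nm\beta^2\theta}{n\nu}\min\Big(1,\frac{9\theta m}{2\nu}\Big).$$

This is at most $1/2$ for

$$\beta^2=\min\Big\{\frac14,\ \frac{n\nu}{144Nm\theta}\max\Big(1,\frac\nu{\theta m}\Big)\Big\}.$$

Lemma 1 gives squared error of order at least $\theta^2\beta^2$. Since $\nu\ge s_k/18$, this is at least a constant times the capped second term of (14).

**4) The case $N\le n$.** If $s_k/m>\lambda_1$, then $\lambda_1ns_k/(Nm)\ge\lambda_1^2$. It is therefore enough to prove a bound of order $\min\{\lambda_1^2,\lambda_1ns_k/(Nm)\}$.

Put $\bar N=\lceil4k_*\rceil\le5Nm/n$. For large $C$ we have $k\ge648\bar N$. Scale $D$ down, if necessary, so that $\nu\le\theta\bar N$, and take $\beta^2=\nu/(32\theta\bar N)$. Then $\theta^2\beta^2$ is at least of the required order.

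This time $G$ stays random. Put $D'=D/(18n)$, and write each sample as

$$x=a_\sigma\zeta+GD'^{1/2}\xi,$$

with independent standard Gaussian $\zeta\in\mathbb R$ and $\xi\in\mathbb R^n$. We reveal $(\zeta,\xi)$ after the observed set has been chosen. Let $P_\sigma$ be the law of the resulting record, with $G$ integrated out.

Fix $i$, and stop the record just before coordinate $i$ is observed for the $(\bar N+1)$-th time. Given the record, the rows of $G$ remain independent. Hence only observations of coordinate $i$ contribute to the divergence between the stopped records under $\sigma$ and $\sigma^i$.

The pairs $(\zeta,\xi)$ at these observations are i.i.d. standard Gaussian, because each set is chosen before its sample is drawn. Complete them to $\bar N$ pairs with independent copies, and stack them as a vector $\boldsymbol\zeta$ and an $\bar N\times n$ matrix $\Xi$.

For given pairs, successive values of coordinate $i$ have the conditional laws of a Gaussian vector with mean $(a_\sigma)_i\boldsymbol\zeta$ and covariance $K=\Xi D'\Xi^\top$. By the chain rule, the divergence between the stopped records is at most

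$$\frac{2\beta^2\theta}n\,\mathbb E\big[\boldsymbol\zeta^\top K^{-1}\boldsymbol\zeta\big]=\frac{2\beta^2\theta\bar N}n\,\mathbb E(K^{-1})_{11}.\tag{15}$$

The reciprocal of $(K^{-1})_{11}$ is the squared distance from $D'^{1/2}\xi_1$ to the span of the other $\bar N-1$ such vectors. Given those vectors, it equals $\xi_1^\top W\xi_1$, where $W\succeq0$ satisfies

$$\Vert W\Vert\le\Vert D'\Vert,\qquad\operatorname{tr}W\ge\operatorname{tr}D'-(\bar N-1)\Vert D'\Vert .$$

By concavity of the logarithm,

$$\begin{aligned}\mathbb E\frac1{\xi_1^\top W\xi_1}&=\int_0^\infty\det(I+2uW)^{-1/2}\,du\le\int_0^\infty(1+2u\Vert D'\Vert)^{-\operatorname{tr}W/(2\Vert D'\Vert)}\,du\\&=\frac1{\operatorname{tr}W-2\Vert D'\Vert}\le\frac2{\operatorname{tr}D'}=\frac{2n}\nu .\end{aligned}$$

So (15) is at most $1/8$, and the stopped records are within total variation $1/4$. It follows that

$$\mathrm{TV}(P_\sigma,P_{\sigma^i})\le\tfrac14+P_\sigma(i\text{ is observed more than }\bar N\text{ times}).$$

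At most $Nm/\bar N\le n/4$ coordinates are observed that often. The average total variation is therefore at most $1/2$. By Lemma 1, $\Vert\widehat\Sigma-a_\sigma a_\sigma^\top\Vert\ge\theta\beta/6$ with probability at least $1/7$.

It remains to account for $\Psi$. Since $\nu\le\theta\bar N$, we have $\theta\beta\ge\nu/(6\bar N)$. On the event $\Vert G\Vert\le3\sqrt n$,

$$\Vert\Psi\Vert\le\Vert D\Vert/2\le9\nu/k\le\theta\beta/12 .$$

Thus, with probability at least $1/7-e^{-n/2}\ge1/8$, we have both $\Sigma_\sigma\in\mathcal C(\lambda)$ and $\Vert\widehat\Sigma-\Sigma_\sigma\Vert\ge\theta\beta/12$. Some fixed pair $(\sigma,G)$ attains this probability. ∎

## VII. Conclusion

The cost of missing observations is governed by the part of each variable that the others cannot predict. For active observations this gives the minimax rate for every spectrum, and for fixed probabilities it gives a locally minimax bound. In both cases the gain over inverse probability weighting comes from learning an imputation rule and correcting its errors.

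The indices $k^-$ and $k^+$ differ by a polylogarithmic factor, which we have not closed. Our results assume a known mean, and Theorem 1 assumes that coordinates are observed independently. Theorem 4 does not cover rules that use entries of the current sample to choose further entries of it. The constants are not optimized, and we have not tested the estimator numerically.
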